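\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{fullpage}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\El}{\mathrm{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\title{On Stable Commutators over Commutative Rings}
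\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every element of the stable elementary group $\El(R)$ of a ring $R$ is a product of two commutators. We show that if $R$ is commutative, then every element of $\El(R)$ is a single commutator. This settles the commutative case of a problem of Vaserstein. We also prove the additive analogue: for each $n$ there is an $N$ such that every $n\times n$ trace $0$ matrix over any commutative ring becomes a commutator when it is bordered by zeros to size $N\times N$.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a ring, and let $\El_n(R)\subset\GL_n(R)$ be the subgroup generated by the elementary matrices $e_{ij}(r)$. Identifying $g$ with $g\oplus 1$, we form the unions $\El(R)\subset\GL(R)$. Whitehead's lemma says that $\El(R)$ is perfect and is the commutator subgroup of $\GL(R)$. One may then ask whether products of commutators are really needed. Given $g\in\El(R)$, can we find $B,C\in\El(R)$ with $g=BCB^{-1}C^{-1}$?

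When the size of the matrices is fixed, the situation varies greatly with the ring. Over a field, Thompson showed in \cite{Tho61} that elements of $\SL_n$ are commutators, apart from a few exceptions. Over a commutative ring of stable rank $1$, Vaserstein and Wheland showed in \cite{VW90} that two commutators suffice in $\SL_n(R)$ for $n\ge3$. At the other extreme, Dennis and Vaserstein proved in \cite{DV88} that no fixed number of commutators suffices in $\SL_n(\C[x])$ for $n\ge 3$.

In the stable group $\El(R)$, two commutators always suffice (see \cite{DV89}). Vaserstein has asked whether there is a ring with an element of an elementary group that is not a commutator \cite[Problem MA7]{BMS}. The problem as printed does not say where the two factors should lie. Since \cite{DV88} supplies examples in a fixed size, we read it as a question about $\El(R)$. Our main theorem shows that there is no such element over a commutative ring.

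\begin{restatable*}{theorem}{mult}\label{thm:mult}
For all $n\ge2$ and $l\ge1$ there is an integer $N\ge n$ with the following property. If $R$ is a commutative ring and $g\in\El_n(R)$ is a product of $l$ elementary matrices, then
\[g\oplus I_{N-n}=BCB^{-1}C^{-1}\]
for some $B,C\in\El_N(R)$. In particular, every element of $\El(R)$ is a commutator in $\El(R)$.
\end{restatable*}

As far as we know, two commutators was the best published bound for a general commutative ring. Our proof relies on determinants throughout, and we make no claim about noncommutative rings.

There is a parallel question for the additive commutator $BC-CB$. A trace $0$ matrix is a commutator over a field \cite{Sho37,AM57} and over a principal ideal ring \cite{Sta16}, and it is a sum of two commutators over any ring \cite{Mes06}. Lissner \cite{Lis61} found trace $0$ non-commutators over polynomial rings, and Suwama \cite{Suw23} constructed much larger ones in the same number of variables. We show that all such examples disappear after stabilisation.

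\begin{restatable*}{theorem}{add}\label{thm:add}
For every $n\ge2$ there is an integer $N\ge n$ with the following property. If $R$ is a commutative ring and $X\in\Mat_n(R)$ has trace $0$, then
\[X\oplus0_{N-n}=BC-CB\]
for some trace $0$ matrices $B,C\in\Mat_N(R)$.
\end{restatable*}

Two of our ideas have parallels in \cite{Suw23}. The main one is to choose exponents so far apart that a selected monomial cannot be cancelled. Suwama uses this to show that a trace cannot vanish, which obstructs a commutator. We use it to show that certain minors and norms are units, which lets us build a commutator. The second idea is to put a matrix in normal form over a ring of fractions, and then to return to a lattice over the original ring.

Several other ingredients are classical. Substituting rapidly growing powers of one variable is the device in Nagata's proof of Noether normalisation. Compressing multiplication operators to obtain commutators of finite rank is familiar from Toeplitz operators and from Tate's construction of residues \cite{Tat68}. The linearisation of a polynomial matrix that we use is the controller form of linear systems theory, and the problem solved in Section~\ref{sec:det} is a form of pole placement by feedback (see \cite{Kai80}).

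Section~\ref{sec:laurent} contains the lemmas on separated exponents. In Section~\ref{sec:construction} we prove both theorems, assuming a statement about determinants of polynomial matrices. That statement is proved in Section~\ref{sec:det}.

\section{Laurent Polynomials and Separated Exponents}\label{sec:laurent}
For the rest of the paper, $n\ge2$ and $A$ is a Noetherian commutative domain. We write $I(X)$ for the ideal generated by the entries of a matrix $X$.

Let $L:=A[t,t^{-1}]$, and let $\Sigma\subset L$ consist of the non-zero Laurent polynomials whose highest and lowest coefficients are units of $A$. Put
\[K:=\Sigma^{-1}L.\]
An element of $\Sigma$ is invertible in $A((t))$ and in $A((t^{-1}))$, so every $f\in K$ has an expansion at $0$ and an expansion at $\infty$. Let $S\subset K$ be the subring of elements with no pole at either place. Such an element has values $f(0),f(\infty)\in A$. Let $S_0$ and $S_\infty$ be the ideals of $S$ defined by $f(0)=0$ and by $f(\infty)=0$ respectively.

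\begin{lemma}\label{lem:K}
\leavevmode
\begin{enumerate}
\item An element of $K$ is a unit if and only if both of its expansions begin with a coefficient in $A^\times$. In particular, $K^\times\cap L=\Sigma$, and $f\in S$ is a unit of $S$ if $f(0),f(\infty)\in A^\times$.
\item We have $K=L\oplus S_\infty=L\oplus S_0$. The corresponding projections $P_\infty,P_0\colon K\to L$ satisfy $tP_\infty t^{-1}=P_0$. For $f\in S$ we have $P_\infty f=f(\infty)$ and $P_0f=f(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is a domain, the first coefficient of an expansion is multiplicative. So the condition in (1) holds for units. Conversely, if it holds for $p/q$ with $p\in L$ and $q\in\Sigma$, then $p\in\Sigma$.

For (2), write $f=p/q$, where $p\in L$ and $q\in A[t]$ is monic with unit constant term. Since $L/(q)=A[t]/(q)$, we have $p=qp'+r$ with $p'\in L$, $r\in A[t]$ and $\deg r<\deg q$. Then $r/q\in S_\infty$. Clearly $L\cap S_\infty=0$, so $K=L\oplus S_\infty$. The other assertions follow from $tL=L$, $tS_\infty=S_0$ and $A\subset L$.
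\end{proof}

We write $f_-:=f-P_\infty f$, and apply these projections to vectors entry by entry. The next two lemmas are the ones in which exponents are separated.

\begin{lemma}\label{lem:dominate}
Let $\chi$ be a monic polynomial over $K$ and let $q\in\Sigma$. Then $\chi\bigl(q(t^r+t^{-r})\bigr)\in K^\times$ for all sufficiently large $r$.
\end{lemma}
\begin{proof}
Let $p=\deg\chi$. At both $0$ and $\infty$, the top term of $\chi$ contributes a pole of order $pr+O(1)$ with a unit as its first coefficient. The other terms contribute poles of order at most $(p-1)r+O(1)$. Now apply Lemma~\ref{lem:K}(1).
\end{proof}

\begin{lemma}\label{lem:path}
Let $g\in\El_n(A)$. There is a matrix $G\in\SL_n(A[t])$ such that $G(0)=g^{-1}$ and every principal minor of $G$ has leading coefficient $\pm1$.
\end{lemma}
\begin{proof}
Write $g^{-1}=\prod_{k=1}^le_{i_kj_k}(c_k)$, and consider the product $\prod_ke_{i_kj_k}(Z_k)$ with indeterminates $Z_k$. On an exterior power of the standard module, $e_{ij}(Z)$ acts as $1+Z\eta$, where $\eta$ sends each standard basis vector to $0$ or to $\pm$ a standard basis vector. Hence every minor of the product has the form
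\[\sum_{J\subset\{1,\dots,l\}}\eta_J\prod_{k\in J}Z_k,\qquad\eta_J\in\{0,1,-1\}.\]
For a principal minor, $\eta_\emptyset=1$, so the sum is not empty. Define $G$ by substituting $Z_k=c_k+t^{2^k}$. The product indexed by $J$ becomes monic of degree $\sum_{k\in J}2^k$. These degrees are distinct, so the highest one that occurs is not cancelled.
\end{proof}

We also need to join $g$ to the identity through matrices of a special shape.

\begin{lemma}\label{lem:h}
Let $g$ and $G$ be as in Lemma~\ref{lem:path}, and put $X:=g-1$. There is a matrix $y\in\Mat_n(S)$ with $y(0)=1$ and $y(\infty)=0$ such that $h:=1+Xy$ has determinant $1$ and every principal minor of $hG$ is a unit of $K$.
\end{lemma}
\begin{proof}
Choose $\nu$ larger than $n$ times the maximal degree of an entry of $G$. Put $\varphi:=1/(1+t^\nu)$ and $\mathfrak j:=\varphi(1-\varphi)S$, so that $1+\mathfrak j\subset S^\times$. The polynomial $\det(1+zX)-1$ has coefficients in $I(X)$ and vanishes at $z=0$ and $z=1$. So $\det(1+\varphi X)$ and its inverse lie in $1+I(X)\mathfrak j$. If $r_1,\dots,r_n$ are the rows of $X$, we can therefore write
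\[\det(1+\varphi X)^{-1}=1+\sum_{i=1}^nr_iv_i,\qquad v_i\in\mathfrak j^{\oplus n}.\]
Let $p_k:=1+\sum_{i\le k}r_iv_i$ and $h_k:=1+p_{k-1}^{-1}Xv_ke_k^T$. Then $\det h_k=p_k/p_{k-1}$. So
\[h:=(1+\varphi X)h_1\cdots h_n\]
has determinant $1$, and it has the form $1+Xy$ with $y\equiv\varphi I_n$ modulo $\mathfrak j$. In particular $y(0)=1$, and $y$ vanishes to order at least $\nu$ at $\infty$.

At $t=0$ the matrix $hG$ has value $gg^{-1}=1$. By the choice of $\nu$, each minor of $hG$ differs from the corresponding minor of $G$ by an element vanishing at $\infty$. So both expansions of a principal minor of $hG$ begin with the coefficient $\pm1$.
\end{proof}

\section{Construction of the Commutators}\label{sec:construction}
The commutators will be built from a matrix of forms in two further variables $a$ and $b$. Put $\pi:=a+b$, and let $\omega$ be one of the two forms $ab$ and $b^2$. We use $\omega=ab$ for Theorem~\ref{thm:mult} and $\omega=b^2$ for Theorem~\ref{thm:add}. The \emph{ends} are those of the two points $(a,b)=(1,0)$ and $(0,1)$ at which $\omega$ vanishes.

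\begin{definition}
A matrix over $K[a,b]$ is \emph{graded of degrees} $d_1,\dots,d_p\ge2$ if the entries of its $j$-th column are forms of degree $d_j$. A graded $(p+1)\times p$ matrix is \emph{primitive} if it has rank $p$ at every point of $\PP^1_K$. A square graded matrix is \emph{cyclic} if deleting its first column leaves a primitive matrix; every $1\times1$ graded matrix is cyclic. A \emph{scaling matrix} is a diagonal matrix whose diagonal entries are powers of $\pi$.
\end{definition}

The same definitions make sense over any commutative ring in place of $K$. Note that a scaling matrix has the value $I_n$ at the ends.

Let $D'$ be a primitive $(p+1)\times p$ matrix. Its \emph{cofactor row} $\ell$ is defined by $\ell x=\det(x\mid D')$ for a column $x$. Over the coordinate ring $\cO$ of an affine chart of the projective line, the maximal minors of $D'$ generate the unit ideal. Hence the sequence
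\begin{equation}\label{eq:split}
0\longrightarrow\cO^p\xrightarrow{\ D'\ }\cO^{p+1}\xrightarrow{\ \ell\ }\cO\longrightarrow0
\end{equation}
is split exact.

The following theorem removes the denominators from a determinant. It will be proved in Section~\ref{sec:det}.

\begin{theorem}\label{thm:det}
Let $X\in\Mat_n(A)$, and let $E$ and $E^\flat$ be graded $n\times n$ matrices of the same degrees. Suppose that
\begin{enumerate}
\item[(a)] $E^\flat\in\Mat_n(L[a,b])$ and $E-E^\flat\in X\Mat_n(K[a,b])$,
\item[(b)] the values of the principal minors of $E$ at the ends are units of $K$, and
\item[(c)] $\det E\equiv\det E^\flat\pmod\omega$.
\end{enumerate}
Then there exist a scaling matrix $\Pi$ and a cyclic matrix $D$, of the same degrees as $E\Pi$, such that
\[D\equiv E\Pi\pmod\omega,\qquad D\in\Mat_n(L[a,b])+X\Mat_n(K[a,b]),\qquad\det D\in L[a,b].\]
\end{theorem}

Suppose that $D$ is as in this theorem, with degrees $d_1,\dots,d_n$, and that $D(1,0)=I_n$. We attach to $D$ a square matrix over $K$ of size $m:=\sum_jd_j$. Label the standard basis of $K^m$ as $e_{j,i}$, where $1\le j\le n$ and $0\le i<d_j$. Define $\iota\colon K^n\to K^m$ by $\iota e_j=e_{j,d_j-1}$. Define $J$ by $Je_{j,i}=e_{j,i-1}$ for $i\ge1$ and $Je_{j,0}=0$. Let $W$ be the $n\times m$ matrix whose column $(j,i)$ is the coefficient of $u^i$ in the $j$-th column of $D(u,1)$. Finally, put
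\[\Lambda:=J-\iota W\in\Mat_m(K),\qquad M:=L^m.\]
By Theorem~\ref{thm:det}, we have $W\in\Mat_{n\times m}(L)+X\Mat_{n\times m}(K)$.

\begin{lemma}\label{lem:lattice}
For every $q\in\Sigma$, there is an $L$-submodule $M'\subset qM$ such that $\Lambda M'\subset M'$ and $M/M'$ is a finitely generated projective $A$-module. If $\det D(0,1)=1$, then we may also require $\Lambda M'=M'$.
\end{lemma}
\begin{proof}
The polynomial $T:=\det D(u,1)\in L[u]$ is monic of degree $m$. Since $D$ is cyclic, \eqref{eq:split} identifies the cokernel of $D(u,1)$ with $K[u]/(T)$.

Regard $K^m$ as a $K[u]$-module on which $u$ acts by $\Lambda$. This module is the cokernel of $u-\Lambda$. We have
\[(u-\Lambda)\sum_{i=0}^{d_j-1}u^ie_{j,i}=\iota D(u,1)e_j,\]
so $\iota$ induces a $K[u]$-linear map from the cokernel of $D(u,1)$ to $K^m$. It is surjective, because $\Lambda e_{j,i}\equiv e_{j,i-1}$ modulo $\iota K^n$ for $i\ge1$. Both modules are free of rank $m$ over $K$, so the map is an isomorphism.

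Thus $T(\Lambda)=0$, and there is a vector $e$ such that $e,\Lambda e,\dots,\Lambda^{m-1}e$ is a $K$-basis of $K^m$. After multiplying $e$ by an element of $\Sigma$, we may assume that these vectors lie in $qM$. Let $M'$ be their $L$-span. Then $\Lambda M'\subset M'$ because $T\in L[u]$, and equality holds if $T(0)=1$.

The matrix $\Gamma$ with these vectors as columns has determinant in $K^\times\cap L=\Sigma$. So $M/M'$ is a finitely generated module over $L/(\det\Gamma)$, and hence over $A$. Moreover, $\Gamma$ remains injective after tensoring with any residue field $k$ of $A$. Therefore $\operatorname{Tor}_1^A(M/M',k)=0$ for all such $k$, and $M/M'$ is projective.
\end{proof}

We can now prove the two main theorems.

\mult
\begin{proof}
Fix the positions of the $l$ elementary factors and take their entries to be indeterminates. There are finitely many choices of positions, and an identity over $A=\Z[x_1,\dots,x_l]$ specialises to every commutative ring. So it is enough to treat one matrix $g\in\El_n(A)$. It is also enough to find $B$ and $C$ in $\GL_N(A)$. Indeed, $B\oplus B^{-1}\oplus I_N$ and $C\oplus I_N\oplus C^{-1}$ then lie in $\El_{3N}(A)$, and their commutator is $BCB^{-1}C^{-1}\oplus I_{2N}$.

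Let $X=g-1$, and take $G$, $y$ and $h=1+Xy$ from Lemmas~\ref{lem:path} and~\ref{lem:h}. With $\omega=ab$, the matrices
\[E:=\pi(aI_n+bhG),\qquad E^\flat:=\pi(aI_n+bG)\]
satisfy the hypotheses of Theorem~\ref{thm:det}. We obtain a matrix $D$ with $D(1,0)=I_n$ and $D(0,1)=hG$. Let $\Lambda$ be the matrix attached to it.

We first factor $\Lambda$. Order the basis of $K^m$ so that $\iota K^n$ comes last. Let $\sigma$ be the permutation matrix with $\sigma e_{j,i}=e_{j,i-1}$, where the second index is read modulo $d_j$. Then
\[\Lambda=\begin{pmatrix}1&0\\W'&-hG\end{pmatrix}\sigma,\]
where the columns of $-W'$ are columns of $W$. Since $h^{-1}=1-Xyh^{-1}$, Lemma~\ref{lem:K}(2) lets us write $h^{-1}W'=W_++Xz$, with $W_+$ over $L$ and $z$ over $S_\infty$. Hence $\Lambda=H\Lambda_+$, where
\[H:=\begin{pmatrix}1&0\\hXz&h\end{pmatrix}\in\GL_m(S),\qquad\Lambda_+:=\begin{pmatrix}1&0\\W_+&-G\end{pmatrix}\sigma\in\GL_m(L).\]
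As $hX=X(1+yX)$, we have
\[H=1+\iota X\bar y,\qquad\bar y\iota=y,\qquad H\iota=\iota h,\]
where $\bar y:=\bigl((1+yX)z\mid y\bigr)\in\Mat_{n\times m}(S)$.

Define $A$-linear maps $B,C\colon M\to M$ by
\[Bv:=tv,\qquad Cv:=P_\infty(\Lambda v).\]
The matrices $H^{\pm1}$ preserve $S_\infty^{\oplus m}$, so $C$ is invertible with inverse $\Lambda_+^{-1}P_\infty H^{-1}$. By Lemma~\ref{lem:K}(2), $BCB^{-1}=P_0\Lambda$. Therefore
\[BCB^{-1}C^{-1}=P_0HP_\infty H^{-1}.\]

To evaluate this on $v\in M$, put $f:=\bar yH^{-1}v\in K^n$. Then $H^{-1}v=v-\iota Xf$, so
\[P_\infty H^{-1}v=H^{-1}v+\iota Xf_-.\]
Applying $H$ gives $v+\iota hXf_-$. The second term has entries in $S$, so $P_0$ evaluates it at $0$. Since $h(0)=g$ commutes with $X$, we obtain
\begin{equation}\label{eq:commutator}
BCB^{-1}C^{-1}=1+\iota X\theta,\qquad\theta(v):=g\,(\bar yH^{-1}v)_-(0)\in A^n.
\end{equation}
If $v=\iota w$ with $w\in A^n$, then $f=yh^{-1}w$ vanishes at $\infty$ and has value $g^{-1}w$ at $0$. So $\theta\iota$ is the identity of $A^n$.

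Choose $q\in\Sigma$ such that $q\bar yH^{-1}$ has entries in $L$, and take $M'\subset qM$ from Lemma~\ref{lem:lattice}. Then $\theta(M')=0$. Also $BM'=M'$, and $CM'=M'$ because $C$ agrees with $\Lambda$ on $M'$. So $B$, $C$, $\iota$ and $\theta$ descend to the finitely generated projective module $Q:=M/M'$. Since $\theta\iota=1$, we have $Q=\iota A^n\oplus Q_0$, where $Q_0$ is the kernel of $\theta$ on $Q$. By \eqref{eq:commutator}, the commutator of $B$ and $C$ acts as $g$ on the first summand and as the identity on the second.

Finally, choose a finitely generated module $Q_1$ such that $Q_0\oplus Q_1$ is free, and extend $B$ and $C$ by the identity on $Q_1$. This gives the required matrices.
\end{proof}

\begin{remark}
The integer $N$ must depend on $l$. Otherwise there would be an $N\ge3$ such that every element of $\SL_n(\C[x])$ is a commutator in $\SL_N(\C[x])$. Over a principal ideal domain, a bounded number of elementary operations reduces any element of $\SL_N$ to an element of $\SL_n$, and elementary matrices are commutators. So a bounded number of commutators would suffice in $\SL_N(\C[x])$, contrary to \cite{DV88}.
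\end{remark}

\add
\begin{proof}
It is enough to treat the generic trace $0$ matrix $X$, for which $A$ is a polynomial ring over $\Z$. We may ignore the traces of $B$ and $C$, since we can append the $1\times1$ blocks $-\tr B$ and $-\tr C$ at the end.

Let $\omega=b^2$ and $\varphi:=1/(1+t)\in S_\infty$. Put
\[E:=\pi(aI_n+b\varphi X),\qquad E^\flat:=\pi aI_n.\]
The only end is $(1,0)$, where $E$ has value $I_n$. Hypothesis (c) of Theorem~\ref{thm:det} holds because $\tr X=0$. Let $D$ be the resulting matrix, and let $\Lambda=J-\iota W$ be attached to it. Since $D\equiv E\Pi\pmod{b^2}$, column $(j,d_j-1)$ of $W$ is $(d_j-1)e_j+\varphi Xe_j$. So we can write $W=W_++Xz$, with $W_+$ over $L$, $z$ over $K$, and $z\iota=\varphi I_n$.

Again define $Bv:=tv$ and $Cv:=P_\infty(\Lambda v)$ on $M$. Since $(\Lambda v)_-=-\iota X(zv)_-$, we have
\[(BC-CB)v=-P_\infty\bigl(t(\Lambda v)_-\bigr)=\iota X\theta(v),\qquad\theta(v):=\bigl(t(zv)_-\bigr)(\infty)\in A^n.\]
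As $(t\varphi)(\infty)=1$, the map $\theta\iota$ is the identity of $A^n$.

Choose $q\in\Sigma$ such that $qz$ has entries in $L$, and take $M'\subset qM$ from Lemma~\ref{lem:lattice}. Then $\theta(M')=0$, and $B$ and $C$ preserve $M'$. On $M/M'=\iota A^n\oplus Q_0$, where $Q_0$ is the kernel of $\theta$, the commutator $BC-CB$ is $X\oplus0$. We finish by adding a module $Q_1$ with $Q_0\oplus Q_1$ free, on which $B$ and $C$ act as zero.
\end{proof}

\begin{example}\label{ex:lissner}
The generic $2\times2$ trace $0$ matrix over a field is not a commutator \cite{Lis61}. One extra row and column are enough to make it one. If
\[B=\begin{pmatrix}0&0&x\\0&0&z\\0&1&0\end{pmatrix}\quad\text{and}\quad C=\begin{pmatrix}0&0&-y\\0&0&x\\1&0&0\end{pmatrix},\quad\text{then}\quad BC-CB=\begin{pmatrix}x&y&0\\z&-x&0\\0&0&0\end{pmatrix}.\]
\end{example}

\section{Correcting a Determinant}\label{sec:det}
In this section we prove Theorem~\ref{thm:det}. For square matrices $D$ and $Y$ of the same size, put
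\[\delta(D,Y):=\det D+\tr(\adj(D)Y).\]
This is the part of $\det(D+Y)$ of degree at most $1$ in $Y$. If the same column of $D$ and of $Y$ is multiplied by a scalar, then so is $\delta(D,Y)$. We will first solve the problem with $\delta$ in place of the determinant, and then show that such a first order solution can be turned into an exact one.

We often work on the chart $\pi=1$ of the projective line, with coordinate $s=b$. On this chart, $\omega$ is $s(1-s)$ or $s^2$. A polynomial in $s$ comes from a form of any sufficiently large degree, and raising that degree multiplies the form by a power of $\pi$.

\begin{lemma}\label{lem:firstorder}
Under the hypotheses of Theorem~\ref{thm:det}, suppose that $E$ is cyclic. Then on the chart $\pi=1$ there is a matrix $F^*\in\omega\Mat_n(K[s])$ such that $\delta(E,XF^*)=\det E^\flat$.
\end{lemma}
\begin{proof}
Write $\det E^\flat-\det E=\omega\rho$ with $\rho\in K[s]$. We must show that $\rho$ lies in the ideal $\mathfrak b:=I(\adj(E)X)$ of $K[s]$. We check this in the local ring at each prime $\mathfrak p$.

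Suppose that $\det E\notin\mathfrak p$. Then $\mathfrak b$ and $I(X)$ generate the same ideal at $\mathfrak p$. By (a), the coefficients of $\omega\rho$ lie in $I(X)K$. Since $\pm\omega$ is monic, the same is true of the coefficients of $\rho$.

Now suppose that $T:=\det E\in\mathfrak p$. Then $\omega\notin\mathfrak p$ by (b). As $E$ is cyclic, it has rank $n-1$ modulo $\mathfrak p$. So locally $E=G_1\diag(T,1,\dots,1)G_2$ with $\det G_1=\det G_2=1$. Put $\hat X:=G_1^{-1}X$. Then $\mathfrak b$ is generated by the entries of $\diag(1,T,\dots,T)\hat X$. It therefore contains the first row of $\hat X$, and it contains $T\cdot I(X)$. By (a),
\[\det E^\flat=\det\bigl(\diag(T,1,\dots,1)+\hat XY\bigr)\]
for some matrix $Y$. Modulo $\mathfrak b$, the first row of the matrix on the right is $(T,0,\dots,0)$, and the complementary minor lies in $1+I(X)$. Hence $\det E^\flat\equiv T\pmod{\mathfrak b}$, and so $\rho\in\mathfrak b$ at $\mathfrak p$.
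\end{proof}

The next lemma produces primitive matrices by adding one entry with widely separated exponents.

\begin{lemma}\label{lem:general}
Let $D$ be a cyclic $p\times p$ matrix over $K[a,b]$ whose first column has degree $d$, and suppose that the values of $\det D$ at the ends are units. Let $f$ be a graded row of the same degrees as $D$, and let $q\in\Sigma$. For all sufficiently large $r$, placing the row
\[f+q(t^r+t^{-r})\,\omega b^{d-2}\,(1,0,\dots,0)\]
above $D$ gives a primitive matrix.
\end{lemma}
\begin{proof}
We only have to consider points at which $\det D$ vanishes. Since $\det D(1,0)$ is a unit, these points lie on the chart $b=1$, $a=u$. They are the points of
\[\cO:=K[u]/(\det D(u,1)),\]
which is a free $K$-module of finite rank. The hypothesis on the ends shows that $\omega$ is a unit of $\cO$.

The first row $\ell$ of $\adj D$ is the cofactor row of the last $p-1$ columns of $D$. By \eqref{eq:split} there is $w\in\cO^p$ with $\ell w=1$. Then $\kappa:=\adj(D)w$ has first coordinate $1$, and $D\kappa=0$. At each point of $\cO$ the matrix $D$ has rank $p-1$, so $\kappa$ spans its kernel there.

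It is therefore enough to show that the new row takes a unit value on $\kappa$. With $\lambda=q(t^r+t^{-r})$, this value is $\omega(\lambda+\omega^{-1}f\kappa)$. The norm of $\lambda+\omega^{-1}f\kappa$ from $\cO$ to $K$ is a fixed monic polynomial evaluated at $\lambda$. It is a unit for large $r$ by Lemma~\ref{lem:dominate}.
\end{proof}

\begin{prop}\label{prop:exact}
Let $X\in\Mat_n(A)$ and $q\in\Sigma$. Let $E$ and $F^*$ be graded $n\times n$ matrices of the same degrees. Suppose that the values of the principal minors of $E$ at the ends are units, and that $F^*$ is divisible by $\omega$. Then there exist a scaling matrix $\Pi$ and graded matrices
\[U\in q\omega\Mat_n(L[a,b]),\qquad F\in\omega\Mat_n(K[a,b]),\]
of the same degrees as $E\Pi$, such that $E\Pi+U+XF$ is cyclic and
\[\det(E\Pi+U+XF)=\delta(E\Pi+U,XF^*\Pi).\]
\end{prop}
\begin{proof}
We replace $X$ by an $n\times n$ matrix $\Xi$ of indeterminates. Let $\cK$ be the localisation of $K[\Xi]$ at the polynomials whose value at $\Xi=X$ is a unit of $K$. The kernel of the evaluation map $\cK\to K$ lies in the Jacobson radical of $\cK$. It follows that a graded matrix over $\cK[a,b]$ is primitive whenever its image over $K[a,b]$ is primitive. Indeed, its degeneracy locus in $\PP^1_{\cK}$ has closed image in $\Spec\cK$, and this image contains no closed point. We will construct $F$ over $\cK$ and evaluate it at the end.

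Write $\Pi=\diag(\pi^{c_1},\dots,\pi^{c_n})$. The matrix $U$ will be zero outside the superdiagonal. Let $D_k$ denote the submatrix of $E\Pi+U$ on the rows and columns $k,\dots,n$. Let $\Xi_k$ consist of the rows $k,\dots,n$ of $\Xi$, and let $F_k$ and $F_k^*$ consist of the columns $k,\dots,n$ of $F$ and of $F^*\Pi$. For $k=n,n-1,\dots,1$, we choose $c_k$, the $k$-th column of $F$, and the entry $U_{k,k+1}$ when $k<n$, so that
\begin{enumerate}
\item[(i)] $D_k$ and $D_k+\Xi_kF_k$ are cyclic, and
\item[(ii)] $\det(D_k+\Xi_kF_k)=\delta(D_k,\Xi_kF_k^*)$.
\end{enumerate}
The case $k=1$ proves the proposition. For $k=n$, take $c_n=0$ and $F_n=F_n^*$.

Now let $k<n$, and assume that (i) and (ii) hold for $k+1$. Let $D'$ be the submatrix of $E\Pi+U$ on the rows $k,\dots,n$ and the columns $k+1,\dots,n$. Only its entry involving $U_{k,k+1}$ is still undetermined. Both $D_{k+1}$ and $D_{k+1}+\Xi_{k+1}F_{k+1}$ agree at the ends with a principal submatrix of $E$. So we may apply Lemma~\ref{lem:general} to the first of these and to the evaluation of the second. Taking the same large $r$ in both applications, we obtain $U_{k,k+1}\in q\omega L[a,b]$ such that $D'$ and $D'+\Xi_kF_{k+1}$ are primitive. This gives (i).

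Let $\ell_0$ and $\ell$ be the cofactor rows of $D'$ and of $D'+\Xi_kF_{k+1}$ respectively. Let $\varepsilon$ be the part of the $k$-th column of $E$ in the rows $k,\dots,n$, and let $v^*$ be the $k$-th column of $F^*$. If $v$ denotes the $k$-th column of $F$, then (ii) is the equation
\begin{equation}\label{eq:bezout}
\ell\,\Xi_kv=\pi^{c_k}\Theta,\qquad\Theta:=\delta\bigl((\varepsilon\mid D'),\,\Xi_k(v^*\mid F_{k+1}^*)\bigr)-\ell\varepsilon.
\end{equation}
The form $\Theta$ is divisible by $\omega$, because $v^*$, $F_{k+1}^*$ and $F_{k+1}$ are. We are free to take $c_k$ large. So it is enough to work on the chart $\pi=1$ and to show that
\[\Theta/\omega\in\mathfrak a:=I(\ell\,\Xi_k)\subset\cK[s].\]

The matrices $(D'\mid\Xi_k)$ and $(D'+\Xi_kF_{k+1}\mid\Xi_k)$ have the same cokernel. By \eqref{eq:split}, this cokernel is isomorphic both to $\cK[s]/I(\ell_0\Xi_k)$ and to $\cK[s]/\mathfrak a$. Comparing annihilators gives $\mathfrak a=I(\ell_0\Xi_k)$. Now $\ell_0$ is a unimodular row over $K[s]$, and the entries of $\Xi$ are indeterminates. So $K[s][\Xi]/I(\ell_0\Xi_k)$ is the symmetric algebra of a projective $K[s]$-module. Its localisation $\cK[s]/\mathfrak a$ is therefore flat over the domain $K[s]$. In particular, multiplication by $\omega$ and multiplication by $\det D_{k+1}\ne0$ are injective on $\cK[s]/\mathfrak a$. Thus we only need to prove that $\Theta\in\mathfrak a$.

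We compute modulo $\mathfrak a$. There $\ell_0\Xi_k=0$, so \eqref{eq:split} gives a matrix $Z$ with $\Xi_k=D'Z$. Then $D'+\Xi_kF_{k+1}=D'(1+ZF_{k+1})$, and hence
\[\ell=\det(1+ZF_{k+1})\,\ell_0.\]
Deleting the first row of $\Xi_k=D'Z$ gives $\Xi_{k+1}=D_{k+1}Z$. So condition (ii) for $k+1$ becomes
\[\det D_{k+1}\cdot\det(1+ZF_{k+1})=\det D_{k+1}\cdot\bigl(1+\tr(ZF_{k+1}^*)\bigr),\]
and we may cancel $\det D_{k+1}$. Finally, $\Xi_k=(\varepsilon\mid D')\left(\begin{smallmatrix}0\\Z\end{smallmatrix}\right)$ and $\det(\varepsilon\mid D')=\ell_0\varepsilon$. Therefore
\[\delta\bigl((\varepsilon\mid D'),\,\Xi_k(v^*\mid F_{k+1}^*)\bigr)=\ell_0\varepsilon\,\bigl(1+\tr(ZF_{k+1}^*)\bigr)=\ell_0\varepsilon\,\det(1+ZF_{k+1})=\ell\varepsilon.\]
So $\Theta\in\mathfrak a$, and \eqref{eq:bezout} has a solution $v$ that is divisible by $\omega$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
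First apply Proposition~\ref{prop:exact} with $q=1$ and with zero matrices in place of $X$ and $F^*$. This gives $\Pi_0$ and $U_0\in\omega\Mat_n(L[a,b])$ such that $E\Pi_0+U_0$ is cyclic. The pair $E\Pi_0+U_0$, $E^\flat\Pi_0+U_0$ still satisfies (a), (b) and (c), and the conclusion for this pair implies the conclusion for the original one. So we may assume that $E$ is cyclic.

Take $F^*$ from Lemma~\ref{lem:firstorder}. After multiplying $E$ and $E^\flat$ by a large power of $\pi$, we may regard $F^*$ as a graded matrix of the same degrees as $E$. It is divisible by $\omega$, and
\[\delta(E,XF^*)=\det E^\flat.\]
Let $q_0\in\Sigma$ be a common denominator for the coefficients of $E$ and $F^*$. Apply Proposition~\ref{prop:exact} with $q=q_0^n$, and put $D:=E\Pi+U+XF$. Then $D$ is cyclic and $D\equiv E\Pi\pmod\omega$. By (a), we have $D\in\Mat_n(L[a,b])+X\Mat_n(K[a,b])$.

It remains to check the determinant. The difference
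\[\delta(E\Pi+U,XF^*\Pi)-\delta(E\Pi,XF^*\Pi)\]
is a signed sum of products of $n$ entries of $E\Pi$, $XF^*\Pi$ and $U$, and each product includes an entry of $U$. Since $U$ is divisible by $q_0^n$, the difference lies in $L[a,b]$. Also
\[\delta(E\Pi,XF^*\Pi)=\det\Pi\cdot\det E^\flat\in L[a,b].\]
Hence $\det D\in L[a,b]$.
\end{proof}

We have not tried to control the exponents chosen in Proposition~\ref{prop:exact}, and the resulting sizes are presumably far from the smallest ones. In view of Example~\ref{ex:lissner}, we end with the following question.

\begin{question}
Can the integer $N$ in Theorem~\ref{thm:add} be bounded by a polynomial in $n$? Can the integer $N$ in Theorem~\ref{thm:mult} be bounded by a polynomial in $n$ and $l$?
\end{question}

\end{document}
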